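# Proof of self-bound droplets in a resonant Bose-Fermi mixture with weak boson repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a three-dimensional Bose-Fermi mixture at zero temperature near a Feshbach resonance with range parameter $R^*>0$. Using matching upper and lower bounds on the many-body Hamiltonian, we obtain its exact equation of state in the limit where the boson-boson scattering length obeys $a_{\rm BB}/R^*\to0$. In this limit a self-bound liquid exists for every mass ratio, at unitarity and on both sides of it, over a range of compositions. No other state has a lower energy at leading order, and the liquid preempts every cluster with fewer than a constant times $(R^*/a_{\rm BB})^{5/6}$ bosons. At unitarity we give the limiting droplet densities in closed form and show that the liquid-gas line ends at a critical point for all mass ratios.

---

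Dilute quantum liquids can hold themselves together without a trap. They were predicted for Bose-Bose mixtures [1] and observed soon afterwards [2]. Their Bose-Fermi (BF) counterparts were proposed on the basis of perturbation theory [3] and have since been studied at finite temperature [4]. Foster, Bleu, Levinsen and Parish [5] recently predicted that BF droplets persist at unitarity, where they preempt dimers and connect to a liquid-gas transition.

That prediction is not controlled. The ansatz of Ref. [5] is normalized approximately, it treats the boson-boson (BB) repulsion at mean-field level, and it omits trimers and larger clusters. Even an exactly evaluated ansatz could not exclude a gas of clusters, a crystal or a collapse, because this requires a *lower* bound on the energy. Moreover, the predicted densities scale as $a_{\rm BB}^{-3}$, so the range parameter $R^*$ of the resonance [6] must matter once the repulsion is weak enough.

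The two-channel model includes $R^*$ and has been analyzed in mean-field theory [7,8]. In particular, Marchetti, Mathy, Huse and Parish [8] found coexistence with the vacuum, critical points and the scaling of the densities, and they argued that fluctuations are small for narrow resonances. Rigorous results cover the repulsive Bose gas [9], the stability of resonant fermions [10], and mediated interactions in a scaling limit of BF mixtures [11]. To our knowledge, none establishes a self-bound BF liquid.

Here we prove its existence for any fixed $R^*>0$ in the limit of weak BB repulsion. The limiting free energy is a scaling limit of the functional in Ref. [8]. Our contribution is to show that it is exact, and that no state of any size or structure undercuts it. This removes the uncontrolled approximations of Refs. [5,8] and the restriction to nearly equal masses that trimers impose in Ref. [5]. Our proof does not cover $R^*\lesssim a_{\rm BB}$, so it does not test the numerical values that Ref. [5] obtained at $R^*=0$.

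*Model*—We define
$$\eta=(a_{\rm BB}/R^*)^{1/3},\qquad \ell=(a_{\rm BB}R^{*2})^{1/3},\qquad \alpha=\frac{m_r}{m_{\rm F}},\qquad\beta=\frac{m_r}{m_{\rm B}}=1-\alpha,$$
where $m_r$ is the reduced mass. We set $\hbar=2m_r=\ell=1$, so that $a_{\rm BB}=\eta^2$ and $R^*=1/\eta$.

The contact interactions are regularized on a cubic lattice of spacing $r_0$, with $\int\equiv r_0^3\sum_x$ and $\omega_k=2r_0^{-2}\sum_i(1-\cos k_ir_0)$. For bosons $b$, fermions $f$ and fermionic closed-channel molecules $d$, the Hamiltonian is
$$H=\sum_k\big[\beta\omega_k n^b_k+\alpha\omega_k n^f_k+(\alpha\beta\omega_k+\nu+g^2G)n^d_k\big]+g\int(b^\dagger f^\dagger d+{\rm h.c.})+\frac U2\int b^{\dagger2}b^2. \tag{1}$$
Here $G=\int_{\rm BZ}d^3k/[(2\pi)^3\omega_k]\simeq0.2527/r_0$. The exact two-body $T$ matrices fix the parameters:
$$g^2=4\pi\eta,\qquad \nu=-\frac{(a_{\rm BB}^2R^*)^{1/3}}{a_{\rm BF}},\qquad \frac1U+\frac{G}{2\beta}=\frac1{g_{\rm BB}},\qquad g_{\rm BB}=8\pi\beta\eta^2. \tag{2}$$
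Unitarity corresponds to $\nu=0$. We take the limit
$$\eta\to0,\qquad r_0/\ell\to0,\qquad r_0\ge4a_{\rm BB}. \tag{3}$$
The last condition gives $g_{\rm BB}\le U\le5g_{\rm BB}$. It admits the physical case $r_0\sim a_{\rm BB}$, where the Born approximation fails for both interactions. Our limiting results do not depend on $r_0$.

The conserved numbers are $N_{\rm B}=N_b+N_d$ and $N_{\rm F}=N_f+N_d$. We write the chemical potentials as $\mu_{\rm B}=\eta\lambda$ and $\mu_{\rm F}=\mu$, and set $\mathcal H=H-\eta\lambda N_{\rm B}-\mu N_{\rm F}$.

The pressure $P$ is the limit of $-\inf{\rm spec}\,\mathcal H/V$ on a torus of volume $V\to\infty$, taken before (3). Our bounds apply to both the upper and the lower limit. Finally, $E(N_{\rm B},N_{\rm F})$ denotes the bottom of the spectrum of $H$ in infinite space.

*Free energy*—A condensate of density $s/g^2$ hybridizes atoms and molecules. The resulting fermion pressure and free energy are
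$$\mathcal P(s)=\int\!\frac{d^3k}{(2\pi)^3}\,{\rm tr}\begin{pmatrix}\alpha k^2-\mu&\sqrt s\\ \sqrt s&\alpha\beta k^2+\nu-\mu\end{pmatrix}_{\!-},\qquad \Omega(s)=\frac{\beta s^2-\lambda s}{4\pi}-\mathcal P(s), \tag{4}$$
where $X_-=\max(-X,0)$. For $\mu\le\mu_0\equiv\min(0,\nu)$, we define
$$\lambda_c(\mu)=\inf_{s>0}\big[\beta s-4\pi\mathcal P(s)/s\big]\le0. \tag{5}$$

**Theorem.** *Fix the mass ratio and $\nu,\lambda,\mu$, and take the limit (3).*

*(a) The pressure obeys $P\to-\min_{s\ge0}\Omega(s)$. If the minimizer $s$ is unique, the ground-state densities obey $\eta n_{\rm B}\to s/4\pi$ and $n_{\rm F}\to\partial_\mu\mathcal P(s)$.*

*(b) If $\mu<\mu_0$ and $\lambda<\lambda_c(\mu)$, then for sufficiently small $\eta$ and $r_0/\ell$,*
$$E(N_{\rm B},N_{\rm F})\ge\eta\lambda N_{\rm B}+\mu N_{\rm F} \tag{6}$$
*for all $N_{\rm B}$ and $N_{\rm F}$.*

*(c) If $\mu<\mu_0$ and $\lambda<0$, there is a $c>0$ such that, for sufficiently small $\eta$ and $r_0/\ell$, Eq. (6) holds for all $N_{\rm F}$ and all $N_{\rm B}\le c\,\eta^{-5/2}$.*

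The proof is given in the Supplemental Material. One difficulty is that the counterterm $g^2G$ can exceed the energy of interest by a factor $1/\eta$. We cancel it by sharing the Feshbach coupling between two perfect squares, one for each species. A second difficulty is that Eq. (6) allows no error proportional to the volume. We therefore arrange for all errors to switch off where the boson field is small.

*Bose-Fermi droplets*—Parts (a) and (b) determine the optimal binding in free space. For $\mu<\mu_0$,
$$\inf_{N_{\rm B}\ge1,\,N_{\rm F}}\frac{E(N_{\rm B},N_{\rm F})-\mu N_{\rm F}}{N_{\rm B}}=\eta\,[\lambda_c(\mu)+o(1)]. \tag{7}$$
If $\lambda_c<0$, the infimum in Eq. (5) is attained at some $s_c>0$. The system is then exactly empty at any fixed $\lambda<\lambda_c$, whereas $\eta n_{\rm B}\ge s_c/4\pi-o(1)$ at any fixed $\lambda>\lambda_c$. The limiting equation of state thus contains a liquid that coexists with the vacuum.

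This happens precisely in a window $-\nu_-<\nu<\nu_+$ around unitarity. For every mass ratio, the window includes all scattering lengths of either sign with
$$|a_{\rm BF}|>\alpha\left(\frac{20\pi\beta}{\sqrt3}\right)^{2/3}(a_{\rm BB}^2R^*)^{1/3}. \tag{8}$$
The prefactor is about $3.5$ for equal masses.

Part (c) settles the competition with few-body states. Applying it at $\lambda_c/2$ and any $\mu'\in(\mu,\mu_0)$ gives
$$E-\eta\lambda_cN_{\rm B}-\mu N_{\rm F}\ge\tfrac12\eta|\lambda_c|N_{\rm B}+(\mu'-\mu)N_{\rm F}\qquad\text{for }N_{\rm B}\le c\,(R^*/a_{\rm BB})^{5/6}. \tag{9}$$
Dimers, trimers of either type, and all other clusters up to this size therefore still cost energy when the liquid appears. This size is of the order of the number of bosons in a healing volume.

The droplets form a one-parameter family. We have $\lambda_c<0$ on a whole interval $\mu_1<\mu\le\mu_0$, along which the composition $n_{\rm F}/n_{\rm B}\simeq-\eta\lambda_c'(\mu)$ strictly increases.

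Reference [5] imposes $\mu_{\rm F}=0$, but the vacuum has zero pressure at $\mu_{\rm F}<0$ as well. A droplet found at $(\mu_{\rm B}^0,0)$ has free energy $-(\mu_{\rm B}-\mu_{\rm B}^0)n_{\rm B}-\mu_{\rm F}n_{\rm F}$ at nearby chemical potentials. The unitary phase boundary of Ref. [5] must therefore also continue to negative $\mu_{\rm F}$.

At unitarity, the fermion-rich end of the family, $\mu\to0^-$, is given by
$$n_{\rm B}\simeq\frac{s_c}{4\pi a_{\rm BB}^{4/3}R^{*5/3}},\qquad n_{\rm F}\simeq\frac{j}{90\pi^3\alpha^3\beta^{5/2}a_{\rm BB}R^{*2}},\qquad \frac{E}{N_{\rm B}}\simeq-\frac{3\hbar^2s_c}{2m_{\rm B}a_{\rm BB}^{1/3}R^{*5/3}}, \tag{10}$$
$$s_c=\left(\frac{j}{15\pi\alpha^{3/2}\beta^{7/4}}\right)^{4/3},\qquad j={}_2F_1\!\left(\tfrac12,\tfrac34;\tfrac74;-\frac{\alpha^2}{4\beta}\right).$$
The exponents agree with the mean-field scaling of Ref. [8]. The liquid is dilute, with $n_{\rm B}a_{\rm BB}^3\propto(a_{\rm BB}/R^*)^{5/3}$.

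*Quantum liquid-gas transitions*—Part (a) also covers positive pressure. At unitarity, every mass ratio has a $\mu_*>0$ such that the limiting equation of state has a first-order transition for $0<\mu<\mu_*$ and none for $\mu\ge\mu_*$. For small $\mu$, the liquid coexists with a Fermi gas of atoms and molecules, which has $s=0$.

The nature of the end point follows from
$$\mathcal P''(0)=-\frac{1}{12\pi^2(\alpha\mu)^{3/2}(1+\sqrt\beta)^3}<0. \tag{11}$$
The free energy is thus always convex near $s=0$, and the two phases merge at nonzero $s$. The end point at $\mu_*$ is therefore a liquid-gas critical point, and never a tricritical point. References [5,8] found such points numerically for particular mixtures.

*Conclusions*—We have proved that a resonant BF mixture with weak boson repulsion is stable, and that its limiting equation of state contains a self-bound liquid which preempts all few-body states. At fixed small $\eta$, our bounds confine the change of density to a window in $\lambda$ that shrinks to a point as $\eta\to0$. They do not prove a strict discontinuity before the limit is taken. That question remains open, as does the regime $R^*\lesssim a_{\rm BB}$. Background BF scattering and losses to deeply bound states lie outside the model.

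---

# SUPPLEMENTAL MATERIAL

We adapt four known techniques: completing squares in dilute Bose and Fermi gases [12,13], semiclassical coherent states [14], $c$-number substitution [15], and unitary dressing of a Fermi sea [16]. All estimates that we need are derived below.

## Notation and basic inequalities

The Fourier components of a field are $X_k=V^{-1/2}\int e^{-ikx}X(x)$. We write $|k|$ for the distance to the reciprocal lattice, so that $4|k|^2/\pi^2\le\omega_k\le|k|^2$. Constants $C,c>0$ may depend on the mass ratio and on $\nu,\lambda,\mu$. Condition (3) implies $r_0^{-1}\le\eta^{-2}$ and $g^2G\le C/\eta$.

For any operators $X,Y$ and any $t>0$,
$$\pm(X^\dagger Y+Y^\dagger X)\le tX^\dagger X+t^{-1}Y^\dagger Y. \tag{S1}$$
Let $\psi$ be a fermion field, or its adjoint, restricted to momenta at most $Q$, with $Q\ge1$. The Pauli principle gives $\|\psi(x)\|^2\le CQ^3$. By Parseval's identity,
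$$\sum_k(\psi X)_k^\dagger(\psi X)_k\le CQ^3\int X^\dagger X. \tag{S2}$$

Given a momentum $K$, we split $b=\phi+c$ into slow modes, $|k|\le K$, and fast modes, $|k|>K$. Shell $j\ge0$ consists of the momenta $K_j<|k|\le2K_j$, where $K_j=2^jK$. We write $N_c$ for the number of fast bosons, and $T_\phi,T_c,T_d$ for the sums $\sum\omega_kn_k$ over the indicated modes. The analogous sum $T_f$ runs only over $|q|>K/2$.

## Lower bound on the free energy

We work on any torus of side $L\ge\eta^{-4}$. Fix a small $\delta>0$ and set
$$K=\eta^{-0.3},\qquad E_0=\eta^{-0.58},\qquad Q_0=\eta^{-1.55},\qquad M^2=\eta^{-1.56}. \tag{S3}$$
Constants $C$ are independent of $\delta$, while $C_\delta$ and $c$ may depend on it. The symbol $o(\cdot)$ refers to the limit (3) at fixed $\delta$, uniformly in $L$.

For $|k|>K/2$, put $\tilde\omega_k=(1-\delta\eta)\omega_k-E_0$. Since $E_0\ll K^2$, we have $\tilde\omega_k=(1-o(1))\omega_k$. We use only the part $\tilde\omega$ of the fast kinetic energies to complete squares. The remainder absorbs every error of the form
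$$o(\eta)(T_c+T_f)+o(E_0)N_c,$$
and we call such errors *negligible*. An example is $\eta\lambda N_c$. Afterwards each fermion retains a kinetic energy of at least $\alpha\min(\omega_q,E_0)$.

### Fast molecules

Consider first the coupling to molecules with $|p|>Q_0$. By (S1), it is bounded below by
$$-\delta T_d-\frac{C\eta}{\delta Q_0^2}\sum_{|p|>Q_0}(fb)_p^\dagger(fb)_p .$$
Split $f=f_<+f_>$ at momentum $Q_0/2$. The field $f_<$ combines only with bosons above $Q_0/2$, and (S2) applies to this part. For $f_>$ we use $f_>^\dagger f_>\le r_0^{-3}$ and $b^\dagger b\le r_0^{-3}+r_0^3b^{\dagger2}b^2$. Apart from $\delta T_d$, the cost is then at most
$$\frac{C\eta}{\delta}\Big[Q_0^{-1}T_c+r_0^{-3}Q_0^{-4}T_f+Q_0^{-2}\int b^{\dagger2}b^2\Big].$$
The first two terms are negligible, because $r_0^{-3}Q_0^{-4}\le\eta^{0.2}$. The third replaces $U$ by $U'=(1-o(1))U$.

Next take molecules with $|p|\le Q_0$ and $K_i/2<|p|\le K_i$, coupled to bosons in the shells $j\le i$. The fermion momentum is then at most $3K_i$. By (S1) and (S2), these terms together cost at most
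$$\delta T_d+\frac{C\eta}\delta\sum_{K_i<2Q_0}K_iN_c\le\delta T_d+\frac{C\eta Q_0}{\delta}N_c .$$
The last term is negligible.

Two parts of the coupling remain. One couples $\phi$ to molecules with $|p|\le Q_0$. The other runs over
$$\mathcal A=\{(p,k):\ k\text{ in some shell }j,\ |p|\le\min(K_j/2,Q_0)\}.$$

### Boson-boson interaction

Let $\kappa=[\phi(x),\phi^\dagger(x)]\le CK^3$ and $\varepsilon=g^2\kappa\le C\eta^{0.1}$. Then $N_x=\phi^\dagger(x)\phi(x)/\kappa$ is the number operator of a single mode. We define
$$F_x=\min\Big\{1,\frac{M^2}{\varepsilon(N_x+2)}\Big\},\qquad\Gamma=F_x\phi^2,\qquad D=\phi^{\dagger2}F_x\phi^2 .$$
In the number basis of this mode, with $s=\varepsilon N_x$, one finds
$$D=g^{-4}(s-\varepsilon)\min(s,M^2),\qquad\Gamma^\dagger\Gamma\le D,\qquad\|\Gamma\|,\ \|\phi^\dagger F_x\phi\|\le M^2/g^2. \tag{S4}$$

The operator $(b^2-g_{\rm BB}\Gamma/U')^\dagger(b^2-g_{\rm BB}\Gamma/U')$ is nonnegative. Expanding it gives
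$$\frac{U'}2b^{\dagger2}b^2\ge g_{\rm BB}D-\frac{g_{\rm BB}^2}{2U'}D+g_{\rm BB}(\Gamma^\dagger\phi c+{\rm h.c.})+\frac{g_{\rm BB}}2(\Gamma^\dagger c^2+{\rm h.c.}). \tag{S5}$$
Apply (S1) with $X=F_x^{1/2}\phi^2$ and $Y=F_x^{1/2}\phi c$. The third term is then at least $-\delta g_{\rm BB}D-C\eta M^2c^\dagger c/\delta$, and the second part of this is negligible.

### Completing the squares

We define
$$J_k=V^{-1/2}\!\!\sum_{p:(p,k)\in\mathcal A}\!\!f^\dagger_{p-k}d_p,\qquad L_q=V^{-1/2}\!\!\sum_{p:(p,p-q)\in\mathcal A}\!\!b^\dagger_{p-q}d_p,\qquad B_k=(\Gamma c^\dagger)_k .$$
Since $\alpha+\beta=1$, the coupling over $\mathcal A$ can be written as
$$\beta g\sum_kb_k^\dagger J_k+\alpha g\sum_qf_q^\dagger L_q+{\rm h.c.}$$
We add to it the last term of (S5) and the kinetic energies $\beta\tilde\omega_kn_k^b$ and $\alpha\tilde\omega_qn^f_q$. By (S1), the total is at least
$$-\sum_{|k|>K}\frac{Y_k^\dagger Y_k}{\beta\tilde\omega_k}-\alpha g^2\sum_{|q|>K/2}\frac{L_q^\dagger L_q}{\tilde\omega_q},\qquad Y_k=\beta gJ_k+\frac{g_{\rm BB}}2B_k. \tag{S6}$$

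The operators $J$ and $B$ act on different species, so $J^\dagger B+B^\dagger J=BJ^\dagger+JB^\dagger$. Applying (S1) in this order gives
$$Y^\dagger Y\le\beta^2g^2(J^\dagger J+JJ^\dagger)+\tfrac14g_{\rm BB}^2(B^\dagger B+BB^\dagger).$$

*Terms containing $J$ and $L$.* The canonical relations give
$$[J_k^\dagger,J_k]=V^{-1}\sum_p(n^d_p-n^f_{p-k}),\qquad L_q^\dagger L_q\le\{L_q^\dagger,L_q\}=V^{-1}\sum_p(n_p^d+n^b_{p-q}), \tag{S7}$$
with the sums restricted as above.

For $k$ in shell $j$, the operator $J_k^\dagger$ is a Fourier component of $d^\dagger f$ with $|p|\le K_j/2$ and $K_j/2<|q|\le3K_j$. Using (S2) shell by shell, we obtain $g^2\sum_kJ_kJ_k^\dagger/\tilde\omega_k\le C\eta T_f/K$. The terms $n^b$ in (S7) cost at most $C\eta\sum_{|k|>K}|k|n_k^b\le C\eta T_c/K$. Both errors are negligible.

The terms $n^d$ cost at most $(\alpha+\beta)g^2\tilde GN_d$, where
$$\tilde G=V^{-1}\!\sum_{|k|>K/2}\tilde\omega_k^{-1}\le(1+C\delta\eta+C/L)G+CE_0/K .$$
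Hence $g^2\tilde G\le g^2G+C\delta+o(1)$, and the counterterm in Eq. (1) cancels this cost up to $C\delta N_d$.

*Terms containing $B$.* Parseval's identity gives $\sum_kB_kB_k^\dagger/\tilde\omega_k\le C\|\Gamma\|^2N_c/K^2$.

In the term $B^\dagger B$, we use $1/\tilde\omega_k\le(1+o(1))/(\omega_k+E_0)$ and extend the sum to all $k$. The lattice Green function $y(x)$ of $\omega+E_0$ is nonnegative, with $\int y=1/E_0$ and $y(0)\le(1+o(1))G$. We now normal order the fast bosons. Their commutator contributes at most $y(0)\int\Gamma^\dagger\Gamma$. In a state $\Psi$, the rest is
$$\iint y(x-x')\,\langle\Gamma(x)c(x')\Psi,\Gamma(x')c(x)\Psi\rangle\le\|\Gamma\|^2\langle N_c\rangle/E_0 .$$
Since $g_{\rm BB}^2\|\Gamma\|^2/E_0\le C\eta^{-0.54}$, both errors proportional to $N_c$ are negligible.

By Eq. (2), the total coefficient of $\int D$ is
$$g_{\rm BB}(1-\delta)-(1+o(1))\frac{g_{\rm BB}^2}2\Big(\frac1U+\frac G{2\beta}\Big)\ge(1-3\delta)\frac{g_{\rm BB}}2 .$$

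We have thus eliminated the fast bosons:
$$\mathcal H\ge\beta T_\phi+\int\Big[(1-3\delta)\frac{g_{\rm BB}}2D-\eta\lambda\phi^\dagger\phi\Big]+\mathcal H_{\rm F}[g\phi], \tag{S8}$$
$$\mathcal H_{\rm F}[\Delta]=\sum_q[\alpha\min(\omega_q,E_0)-\mu]n^f_q+(\alpha\beta-C\delta)T_d+(\nu-\mu-C\delta)N_d+\int(\Delta\,d_{\le Q_0}^\dagger f+{\rm h.c.}).$$

### Fermions in a classical field

Let $\zeta(x)$ be a complex function, and let $Z=\int(\zeta d_I^\dagger f+{\rm h.c.})$, where $d_I$ contains the momenta in a set $I$. For $Q\ge1$ we claim
$$\pm Z\le\|\zeta\|_\infty N_{\rm F}, \tag{S9a}$$
$$\pm Z\le\delta(T_d+N_{\rm F})+\frac{CQ}\delta\int|\zeta|^2\quad\text{if }|p|\le Q\text{ on }I, \tag{S9b}$$
$$\pm Z\le\delta(T_d+N_{\rm F})+\frac C{\delta^3Q}\int|\zeta|^4\quad\text{if }|p|>Q\text{ on }I. \tag{S9c}$$

The first bound follows directly from (S1). For the other two, (S1) gives $\pm Z\le\delta(T_d+N_d)+\hat W/\delta$. Here $\hat W$ is the second quantization, for the $f$ fermions, of $W=\bar\zeta\,\mathbb 1_I(1+\omega)^{-1}\zeta\ge0$. The Pauli principle implies $\hat W\le{\rm Tr}\,W$, which yields (S9b).

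Since $W\le\delta^2+W^2/4\delta^2$, we also have $\hat W\le\delta^2N_f+{\rm Tr}\,W^2/4\delta^2$. The Cauchy-Schwarz inequality gives ${\rm Tr}\,W^2\le V^{-1}\sum_{p\in I}(1+\omega_p)^{-2}\int|\zeta|^4$, which yields (S9c).

Now let $\Delta(x)$ be an arbitrary complex function. Split it as $\Delta_s+\Delta_0+\Delta_l$ according to whether $|\Delta|\le\delta$, $\delta<|\Delta|\le M_0$, or $|\Delta|>M_0$. Let $h$ be a smooth, real, even bump of width $\ell_1$ with $\int h^2=1$. We define
$$\varrho=h^2,\qquad\Delta'=\Delta-\varrho*\Delta,\qquad w(s)=s\min(s,M^2)\,\mathbb 1(s>\delta^2).$$
We divide the molecule momenta at a further scale $Q_1$.

- For $Q_1<|p|\le Q_0$, apply (S9a) where $|\Delta|\le\delta$, (S9c) where $\delta<|\Delta|\le M$, and (S9b) where $|\Delta|>M$.
- For $|p|\le Q_1$, write $\Delta=\Delta'+\varrho*\Delta_s+\varrho*\Delta_l+\varrho*\Delta_0$. Apply (S9a) to $\varrho*\Delta_s$ and to the part of $\Delta'$ with $|\Delta'|\le\delta$. Apply (S9b) to $\varrho*\Delta_l$ and to the rest of $\Delta'$.
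- Extend the coupling of $\varrho*\Delta_0$ to all $p$, using (S9c).

Convolution with $\varrho$ does not increase any $L^p$ norm. The total cost is therefore at most
$$C\delta(T_d+N_{\rm F})+C\Big[\frac1{\delta^3Q_1}+\frac{Q_1}{\delta M_0^2}+\frac{Q_0}{\delta M^2}\Big]\int w(|\Delta|^2)+\frac{CQ_1}\delta\int|\Delta'|^2\,\mathbb 1(|\Delta'|>\delta).$$
We choose $Q_1=\delta^{-4}$ and $M_0=\delta^{-3}$. Since $Q_0/M^2\to0$, the square bracket is at most $3\delta$.

What remains is a one-body problem with coupling $\varrho*\Delta_0$. We lower both dispersions to $\min(|k|^2,k_*^2)-o(1)$. Here $k_*$ is fixed and so large that both diagonal energies exceed $M_0+1$ at $k_*$.

The states $h_{xk}(y)=e^{iky}h(y-x)$ resolve the identity with the measure $V^{-1}\sum_k\int dx$. Superposing their projectors with weight $\Delta_0(x)$ gives exactly multiplication by $\varrho*\Delta_0$. The weight $\min(|k|^2,k_*^2)$ reproduces that dispersion up to $Ck_*/\ell_1$, which is below $\delta$ for a suitable $\ell_1=\ell_1(\delta)$.

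The one-body density matrix $\gamma$ of any fermionic state obeys $0\le\langle h_{xk}|\gamma|h_{xk}\rangle\le1$ as a $2\times2$ matrix. Minimizing separately at each $(x,k)$ therefore bounds the energy below by $-\int\mathcal P_\delta(|\Delta_0|^2)$. Here $\mathcal P_\delta$ is Eq. (4) with $\mu\to\mu+C\delta$ and $\alpha\beta\to\alpha\beta-C\delta$. The shift of $\mu$ also covers the replacement of the momentum sum by an integral.

The function $\mathcal P_\delta$ is convex and even in $\sqrt s$, and hence nondecreasing in $s$. With $\Phi(s)=\mathcal P_\delta(\min(s,M_0^2))$, we conclude that
$$\mathcal H_{\rm F}[\Delta]\ge-\int\Big[\Phi(|\Delta|^2)+C\delta\,w(|\Delta|^2)+C_\delta|\Delta'|^2\,\mathbb 1(|\Delta'|>\delta)\Big]. \tag{S10}$$

### Slow bosons

Let $|z\rangle$ denote the coherent states of the slow modes, and let $\Delta_z(x)$ be the corresponding eigenvalue of $g\phi(x)$. We define
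$${\rm Op}(X)=\int\prod_k\frac{d^2z_k}\pi\,X(z)\,|z\rangle\langle z| .$$
This map preserves inequalities. Because $\mathcal H_{\rm F}$ is linear in the field, $\mathcal H_{\rm F}[g\phi]={\rm Op}(\mathcal H_{\rm F}[\Delta_z])$ holds exactly. We may therefore insert (S10) into (S8).

A function $X(|\Delta_z(x)|^2)$ depends on a single mode. Its image is diagonal in $N_x$, with eigenvalues
$$\langle X\rangle_n=\int_0^\infty X(\varepsilon t)\frac{t^ne^{-t}}{n!}\,dt .$$
Under this distribution, $\varepsilon t$ has mean $\varepsilon(n+1)$ and variance $\varepsilon^2(n+1)$, and $e^{t/2}$ has mean $2^{n+1}$.

Suppose that $0\le X(s)\le C_\delta s^2$ and that $X$ vanishes for $s\le s_0$. Then $X(\varepsilon t)\le C_\delta e^{t/2-s_0/4\varepsilon}$, and so
$$\langle X\rangle_n\le C_\delta e^{-c/\varepsilon}\qquad\text{for }\varepsilon n\le s_0/4. \tag{S11}$$

The same reasoning applies to any field $\zeta(x)=gV^{-1/2}\sum_k\theta_kz_ke^{ikx}$ with $|\theta_k|\le2$. We use (S11) at $n=0$, and $n+1\le2n$ otherwise, to obtain
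$$\int{\rm Op}\big(|\zeta|^2\,\mathbb 1(|\zeta|>\delta/2)\big)\le2g^2\sum_k|\theta_k|^2n^b_k+C_\delta Ve^{-c/\varepsilon}. \tag{S12}$$
For $\zeta=\Delta'$ we have $|\theta_k|^2\le C\ell_1^2\omega_k$. The last term of (S10) thus costs only $o(1)T_\phi+C_\delta Ve^{-c/\varepsilon}$.

Now put $s=\varepsilon n$. For $s\le\delta^2/4$, Eq. (S11) shows that $\langle w\rangle_n$ is exponentially small. For larger $s$,
$$\langle w\rangle_n\le(s+\varepsilon)\min(s+2\varepsilon,M^2)\le2(s-\varepsilon)\min(s,M^2),$$
so the term $C\delta w$ is absorbed by $D$. Using (S4) and $g_{\rm BB}/2g^4=\beta/4\pi$, we arrive at
$$\mathcal H\ge\frac\beta2T_\phi+\int e(N_x)-C_\delta Ve^{-c/\varepsilon},\qquad e(n)=\frac{(1-C\delta)\beta(s-\varepsilon)\min(s,M^2)-\lambda s}{4\pi}-\langle\Phi\rangle_n. \tag{S13}$$

Since $\Phi$ is bounded, $e(n)\ge0$ for $s$ above some $s_1(\delta)$. Since $\Phi$ is uniformly continuous, the variance formula gives, uniformly for $s\le s_1$,
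$$e(n)\ge\Omega_\delta(s)-o(1),\qquad\Omega_\delta(s)=\frac{(1-C\delta)\beta s^2-\lambda s}{4\pi}-\mathcal P_\delta(s). \tag{S14}$$
We have $\mathcal P_\delta\le C(1+s^{5/4})$, and $\mathcal P_\delta\to\mathcal P$ locally uniformly as $\delta\to0$. Hence $\min\Omega_\delta\to\min\Omega$, which proves $\limsup P\le-\min\Omega$.

### The vacuum and finite clusters

Let $\mu<\mu_0$ and $\lambda<0$. For small $\delta$, the function $\mathcal P_\delta$ then vanishes on an interval $[0,s_0]$ that is independent of $\delta$.

In case (b), Eq. (5) gives $\Omega(s)\ge(\lambda_c-\lambda)s/4\pi$. For small $\delta$, Eq. (S14) then gives $e(n)\ge0$ for $s>s_0/4$. Equation (S11) covers $s\le s_0/4$. It follows that
$$\mathcal H\ge-C_\delta Ve^{-c/\varepsilon}. \tag{S15}$$

In case (c), we drop the nonnegative first term of $e(n)$ and use $\Phi(s)\le C_\delta s\,\mathbb 1(s>\delta^2)$. Split $\Delta=\zeta_1+\zeta_2$ into the modes below and above $|k|=A\sqrt\eta$. Then
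$$|\Delta|^2\,\mathbb 1(|\Delta|>\delta)\le4\sum_{i=1,2}|\zeta_i|^2\,\mathbb 1(|\zeta_i|>\delta/2).$$
By (S12), the $\zeta_2$ term costs $C_\delta T_\phi/A^2$ plus an exponentially small error. For large fixed $A$, the kinetic energy in (S13) absorbs it.

The field $\zeta_1(x)$ is a single mode whose analogue of $\varepsilon$ is at most $CA^3\eta^{5/2}$. Its occupation cannot exceed $N_{\rm B}$. Equation (S11) therefore applies whenever $N_{\rm B}\le c\,\eta^{-5/2}$, and (S15) holds in all such sectors.

It remains to remove the volume term. Choose $\tau>0$ so that $(\lambda+\tau,\mu+\tau)$ satisfies the same hypothesis, and suppose that some state in infinite space violates Eq. (6).

Partition space into cubes of side $L_0\simeq\eta^{-4}$ and delete the hopping terms between cubes. Averaged over the position of the partition, this changes the energy by at most
$$C(N_{\rm B}+N_{\rm F})/(r_0L_0)\le C\eta^2(N_{\rm B}+N_{\rm F}).$$
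The cubes are now decoupled, and each conserves its particle numbers. Some cube must therefore support a nonempty state with $N_{\rm B}'\le N_{\rm B}$ and $\langle\mathcal H\rangle<C\eta^2(N'_{\rm B}+N'_{\rm F})$.

Place this state on a torus of side $2L_0$. At $(\lambda+\tau,\mu+\tau)$ it has $\langle\mathcal H\rangle\le-\tau\eta/2$. However, (S15) requires $\langle\mathcal H\rangle\ge-C_\delta\eta^{-12}\exp(-c\eta^{-0.1})$. This is a contradiction for small $\eta$, which proves (b) and (c).

## Upper bound on the free energy

### The variational state

Fix $s\ge0$ and put $n_0=s/g^2$. Choose $Q\ge1$ so that the matrix in Eq. (4) is positive for $|k|>Q$. In this section $K>4Q$ is a fixed number, and constants may depend on $s$ but not on $K$. We take $V\to\infty$ first.

The reference state $\Psi_0$ is built as follows.

- The fermions fill the negative eigenstates of the matrix in Eq. (4).
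- The boson mode $k=0$ is coherent with density $n_0$, and the other slow modes are empty.
- The fast modes form a squeezed vacuum with $\langle b_kb_{-k}\rangle=x_k=-g_{\rm BB}n_0/(2\beta\omega_k)$. This implies $\langle n_k^b\rangle\le x_k^2$.

The density of fast bosons is then $n_c\le C\eta^2/K$. By Eq. (2), $n_0+V^{-1}\sum x_k=n_0[g_{\rm BB}/U+o(1)]$. Wick's theorem bounds the boson energy density by
$$\frac{g_{\rm BB}^2n_0^2G}{4\beta}+\frac U2\Big[\Big(n_0+V^{-1}\sum_kx_k\Big)^2+4n_0n_c+2n_c^2\Big]=\frac{g_{\rm BB}n_0^2}2+o(1).$$
Consequently,
$$\langle\mathcal H-g^2GN_d\rangle_0\le V[\Omega(s)+o(1)]. \tag{S16}$$

To cancel the counterterm, we dress the molecules. Let $\chi_k=\chi(|k|/K)$ rise smoothly from $0$ at $|k|=K$ to $1$ at $|k|=2K$, and put $u_k=g\chi_k/\omega_k$. We define
$$\Psi_t=e^{t(S^\dagger-S)}\Psi_0,\qquad S=\sum_ku_kb_k^\dagger J_k,\qquad J_k=V^{-1/2}\sum_{|p|\le Q}f^\dagger_{p-k}d_p. \tag{S17}$$
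Our trial state is $\Psi_1$, which is exactly normalized. The flow conserves $N_{\rm B}$ and $N_{\rm F}$. It does not affect the slow bosons, the atoms $f$ with $|q|\le K/2$, or the molecules with $|p|>Q$. For Hermitian $X$, we have $\partial_t\langle X\rangle=-2\,{\rm Re}\langle[X,S]\rangle$.

### Boson and fermion occupations

From here on, $N_c$, $T_c$ and similar symbols denote expectation values in $\Psi_t$, with $0\le t\le1$. For weights $v_k\ge0$, Eqs. (S2) and (S7) give
$$\Big|\sum_kv_k\langle J_k^\dagger J_k\rangle-N_dV^{-1}\sum_kv_k\Big|\le CV\max_kv_k. \tag{S18}$$
The Cauchy-Schwarz inequality then yields $|\partial_tN_c|\le C(N_c\eta V/K)^{1/2}$ and $|\partial_tT_c|\le C(T_cV/\eta)^{1/2}$.

The anticommutator bound in (S7) also holds when the terms of $L_q$ carry weights, whose squares then appear on the right. It gives $|\partial_tT_f|\le C[T_f(V/\eta+\eta N_c)]^{1/2}$. Integrating these three inequalities, we find
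$$N_c\le C\eta V/K,\qquad T_c+T_f\le CV/\eta. \tag{S19}$$
Because $N_d+N_c$ is conserved, $g^2GN_d$ changes by only $O(V/K)$.

We also need the pair amplitudes $A_p[v]=V^{-1/2}\sum_{|k|>K}v_kf_{p-k}b_k$, for which we write $\|A[v]\|^2=\sum_{|p|\le Q}\|A_p[v]\Psi_t\|^2$. Applying (S2) in each shell gives
$$\|A[v]\|\le C\sum_jK_j^{3/2}\Big(\sum_{k\in\text{shell }j}v_k^2\langle n_k^b\rangle\Big)^{1/2}.$$
Together with (S19), this implies
$$\|A[\chi]\|^2\le\frac{CT_c}{r_0}\le\frac{CV}{\eta^3},\qquad\|A[u]\|^2\le\frac{C\eta^2V}{K^2},\qquad\|A[1-\chi]\|^2\le C\eta K^2V. \tag{S20}$$

### Boson-fermion interaction

Let $T=\beta T_c+\alpha T_f$ and $Z=g\sum_k\chi_k(b_k^\dagger J_k+{\rm h.c.})$. The commutator $[T,S]$ has the same form as $S$, with $u_k$ replaced by
$$u_k(\beta\omega_k+\alpha\omega_{p-k})=g\chi_k+\alpha u_k(\omega_{p-k}-\omega_k).$$
The last term is $O(g/|k|)$. By the weighted anticommutator bound, it contributes at most $C(T_f\,\eta V/K)^{1/2}$. Hence
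$$\partial_t\langle T\rangle=-\langle Z\rangle+O(VK^{-1/2}). \tag{S21}$$

Next, direct commutation gives
$$[Z,S]=g\sum_k\chi_ku_kJ_k^\dagger J_k+g\int b_u^\dagger b_\chi\,d_{\le Q}^\dagger d_{\le Q}-g\sum_{|p|\le Q}A_p[u]^\dagger A_p[\chi],$$
where $b_v$ is the field with components $v_kb_k$. By (S18), the first term has expectation value $g^2GN_d+o(V)$. The second is bounded by $C\eta N_c$. The third is $O(V/K)$ by (S20). Therefore
$$\partial_t\langle Z\rangle=-2g^2GN_d(0)+O(V/K)+o(V). \tag{S22}$$

We integrate (S22) and (S21), starting from $\langle Z\rangle_0=0$. Up to the stated errors, $\langle Z\rangle_1=-2g^2GN_d(0)$ and $\langle T\rangle_1=\langle T\rangle_0+g^2GN_d(0)$. The counterterm thus cancels:
$$\langle T+Z+g^2GN_d\rangle_1=\langle T\rangle_0+O(VK^{-1/2})+o(V). \tag{S23}$$

The coupling to fast bosons with weight $1-\chi$ is $o(V)$ by (S20). Couplings to empty modes have zero expectation value.

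The remaining fermionic terms, including the coupling to the condensate, are bilinear in the modes $|p|\le Q$ and have bounded coefficients. For these modes, $[f_p,S^\dagger-S]=0$ and $[d_p,S^\dagger-S]=A_p[u]$. By (S20), these terms change by only $O(\eta V)$.

### Boson-boson interaction

We have $[b(x)^2,S^\dagger-S]=-2R(x)b(x)$, where
$$R(x)=\int dy\,u(x-y)f^\dagger(y)d_{\le Q}(y),\qquad u(x)=V^{-1}\sum_ku_ke^{ikx}.$$
Write $d_{\le Q}=\theta*d_{\le Q}$, where the Fourier transform of $\theta$ is a fixed smooth bump equal to $1$ on $|p|\le Q$. The norm of a fermion creation operator equals the $L^2$ norm of its wave function. Hence
$$\|R(x)\|\le C\int dz\,\|u(x-\cdot)\,\theta(\cdot-z)\|_2\le C\|(1+y^2)u\|_2\,\|(1+y^2)\theta\|_2\le Cg .$$
The second step is the Cauchy-Schwarz inequality with weight $1+|z-x|^2$. The last step holds because $u_k$ and its first two derivatives are $O(g/k^2)$ and vanish for $|k|\le K$.

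It follows that $(\int\|b^2\Psi_t\|^2)^{1/2}$, which starts at $O(V^{1/2}/\eta)$, changes by at most $CgN_{\rm B}^{1/2}=O(V^{1/2})$. Since $U\le C\eta^2$, the BB energy changes by $O(\eta V)$.

### Total free energy

Combining these estimates with (S16) and (S23), we obtain
$$\langle\mathcal H\rangle_1/V\le\Omega(s)+CK^{-1/2}+o(1).$$
Since $K$ and $s$ are arbitrary, $\liminf P\ge-\min\Omega$, which matches the lower bound.

The pressure is convex in $(\lambda,\mu)$, and the ground-state densities $(\eta n_{\rm B},n_{\rm F})$ are its subgradients. They therefore converge wherever the limit is differentiable, which includes every point with a unique minimizer. This completes the proof of (a). ∎

Finally, a torus can be cut open at a cost of at most $C(N_{\rm B}+N_{\rm F})/(r_0L)$. For $\lambda>\lambda_c$, the trial state thus gives a state in infinite space with $\langle\mathcal H\rangle<0$. Together with (b), this proves Eq. (7). For $\lambda<\lambda_c$, the same cut and (b) at slightly larger chemical potentials show that the ground state on a large torus is the vacuum.

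## Phase diagram

### Droplets

For $\mu\le\mu_0$, both eigenvalues in Eq. (4) are at least $\alpha\beta k^2+\mu_0-\mu-\sqrt s$. Hence $\mathcal P\le Cs^{5/4}$, and $\mathcal P=0$ for $\sqrt s\le\mu_0-\mu$. The bracket in Eq. (5) therefore tends to $0$ as $s\to0$ and diverges as $s\to\infty$. A negative infimum is thus attained at some $s_c>0$.

For $\lambda>\lambda_c$, we then have $-\min\Omega\ge(\lambda-\lambda_c)s_c/4\pi$. Convexity of the pressure gives the density bound stated after Eq. (7).

The condition $\lambda_c<0$ is equivalent to $4\pi\sup_s\mathcal P/s^2>\beta$. The supremum increases with $\mu$ and vanishes as $\mu\to-\infty$, which gives the interval $(\mu_1,\mu_0]$. Wherever $\mathcal P>0$, it is strictly convex in $\mu$. Hence $\lambda_c$ is strictly concave on this interval, with slope $-4\pi\partial_\mu\mathcal P/s_c$.

Under $(s,\mu,\nu)\to(t^2s,t\mu,t\nu)$, the function $\mathcal P$ is multiplied by $t^{5/2}$. At $\mu=\mu_0$, the supremum is therefore $c_\pm|\nu|^{-3/2}$, with the sign that of $\nu$. The constants are finite because $\mathcal P=O(s^{5/2})$ at small $s$ when $\nu\ne0$. This gives the window $-\nu_-<\nu<\nu_+$.

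Replacing $\alpha\beta k^2$ by $\alpha k^2$ can only lower $\mathcal P$. At $\mu=\mu_0$, this yields
$$\mathcal P(s)\ge\frac{W^{5/2}}{15\pi^2\alpha^{3/2}},\qquad s=W(W+|\nu|).$$
The choice $W=|\nu|/3$ gives Eq. (8).

### Unitarity

For $\nu=0$ and $\mu\ge0$, we differentiate Eq. (4) and substitute $y=\alpha k^2$:
$$\mathcal P'(s)=\frac1{4\pi^2\alpha^{3/2}}\int_{\max(y_-,0)}^{y_+}\frac{\sqrt y\,dy}{\sqrt{\alpha^2y^2+4s}},\qquad(y_\pm-\mu)(\beta y_\pm-\mu)=s. \tag{S24}$$
At $\mu=0$ we have $y_+=\sqrt{s/\beta}$, and so
$$\mathcal P=\frac{j\,s^{5/4}}{15\pi^2\alpha^{3/2}\beta^{3/4}},\qquad j=3\int_0^1\frac{t^2\,dt}{\sqrt{1+\alpha^2t^4/4\beta}} .$$
Minimizing Eq. (5) gives the stated $s_c$, with $\lambda_c=-3\beta s_c$ and $n_{\rm F}=(y_+/\alpha)^{3/2}/6\pi^2$. Restoring units yields Eq. (10).

Now take $\mu=1$. At $s=0$ we have $y_-=1$, $y_+=1/\beta$ and $dy_\pm/ds=\pm1/\alpha$. Differentiating (S24) gives
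$$4\pi^2\alpha^{3/2}\mathcal P''(0)=\frac{1+\sqrt\beta}{\alpha^2}-\frac{4(1-\beta^{3/2})}{3\alpha^3}=-\frac1{3(1+\sqrt\beta)^3}.$$
Scaling then gives Eq. (11).

By (S24), $\mathcal P''$ is continuous on $[0,\infty)$ and analytic except at $s=\mu^2$. At large $s$ it is positive and decays as $s^{-3/4}$. It therefore has a positive maximum, equal to $q\mu^{-3/2}$ with $q$ independent of $\mu$, and Eq. (11) shows that this is attained only at $s>0$.

Since $\Omega''=\beta/2\pi-\mathcal P''$, the free energy is strictly convex for $\mu\ge\mu_*=(2\pi q/\beta)^{2/3}$. For $0<\mu<\mu_*$ it is not convex, so it has two distinct global minima at some $\lambda$.

Each such pair encloses a point with $\Omega''<0$, and these points stay away from $s=0$ as $\mu\uparrow\mu_*$. Strict convexity at $\mu_*$ forces the two minima to merge. They therefore merge at $s>0$.

Finally, as $\mu\downarrow0$, the coexisting minima approach $0$ and $s_c$, while $\lambda\to\lambda_c(0)<0$. Equation (S24) gives $\mathcal P'\le C(\mu+\sqrt s)^{1/2}$, so that $\Omega'>0$ on a fixed interval starting at $s=0$. For small $\mu$ the dilute minimum is thus exactly $s=0$, which is the Fermi gas.
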